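\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sq}{Sq}

\title{Neighborhood Complexity in Monadically Dependent\\ Graph Classes via Squares and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dreier, M\"ahlmann, McCarty, Pilipczuk, and Toru\'nczyk proved that in a monadically dependent graph class, the vertex neighborhoods leave only $|A|^{1+o(1)}$ traces on any vertex set $A$. We give a short and elementary proof. Join two elements of a set $Y$ if the traces on $Y$ contain a two-dimensional subcube in these two directions. A parity coloring shows that one fixed transduction produces every subgraph of this graph, so the graph is sparse. One random ordering then turns sparsity into the bound on traces. The proof uses neither uniform definability of types nor the neighborhood complexity of nowhere dense classes. We also shorten the derivation of the same authors' bound $n^{o(1)}$ on radius-1 merge-width.
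\end{abstract}

\section{Introduction}

The \emph{first-order model checking} problem asks whether a given graph satisfies a given first-order sentence. It was shown to be fixed-parameter tractable on nowhere dense classes~\cite{GKS}, then on monadically stable classes~\cite{stable}, and very recently on all \emph{monadically dependent} classes~\cite{DMPT,MC}. These are the classes in which no fixed formula can encode all graphs, even with the help of vertex colors~\cite{BS}. Among hereditary classes, no others are tractable unless $\mathrm{FPT}=\mathrm{AW}[*]$~\cite{flip}.

The last step of this development builds on a paper of Dreier, M\"ahlmann, McCarty, Pilipczuk, and Toru\'nczyk~\cite{source}. We reprove its two results.
\begin{description}
\item[Result I:] Monadic dependence implies almost linear neighborhood complexity. The new proof of this theorem is our main contribution.
\item[Result II:] Monadic dependence implies almost bounded radius-1 merge-width. Here we keep the method of~\cite{source} and remove much of its bookkeeping.
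\end{description}

\paragraph{Neighborhood complexity} counts the ways in which the vertices of a graph can attach to a given set. The following theorem was first known for nowhere dense classes~\cite{Eick} and for monadically stable classes~\cite{stable}.

\begin{theorem}[{\cite[Theorem 2]{source}}]\label{thm:nc}
For every monadically dependent graph class $\CC$ and every $\eps>0$ there is a constant $c$ such that all $G\in\CC$ and all nonempty $A\subseteq V(G)$ satisfy
\[
\bigl|\{N(v)\cap A : v\in V(G)\}\bigr|\le c\,|A|^{1+\eps}.
\]
\end{theorem}

We know of two earlier proofs. Both definably encode a large fraction of the traces by bounded tuples from $A$. The original proof~\cite{source} builds the tuples by induction on the VC-dimension. Each round refines a definable partition, using the density of Hamming graphs~\cite{HLW} and a sampling lemma from~\cite{stable}. The shorter proof of Duron, M\"ahlmann, and Toru\'nczyk~\cite{UDTFS} takes the tuples from the theorem of Eshel and Kaplan on uniform definability of types over finite sets~\cite{EK}, and applies the sampling lemma to each coordinate. Both proofs then invoke two further theorems: monadically dependent classes without $K_{t,t}$ subgraphs are nowhere dense~\cite{AA,Dv18}, and Theorem~\ref{thm:nc} holds for nowhere dense classes~\cite{Eick}.

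Our proof needs no encoding and none of these tools. It consists of two short lemmas about an auxiliary graph, which we call the \emph{square graph}. By Lemma~\ref{lem:parity}, all subgraphs of square graphs are transducible. By Lemma~\ref{lem:count}, a set system with sparse square graphs is small. The other ingredients are the Sauer--Shelah lemma and the classical fact that graphs in a \emph{subgraph-closed} monadically dependent class have $n^{1+o(1)}$ edges. That fact is a special case of what the earlier proofs quote, as one sees by subdividing every edge. We prove it in the appendix, so that the whole argument can be checked without any sparsity theory.

Several ideas that we use are old. The edges of the square graph are the \emph{strongly traced} pairs of extremal set theory; see~\cite{BR}. The deletion step in Lemma~\ref{lem:count} is the one from the inductive proof of the Sauer--Shelah lemma, which also drives~\cite{source}. The symmetry argument for a random ordering is of the kind used in~\cite{HLW,Haussler}. Lemma~\ref{lem:count} also has a relative in geometry, where hereditarily sparse Delaunay graphs bound the VC-dimension and the number of \emph{small} hyperedges; see~\cite[Section~5]{AKP}.

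\paragraph{Merge-width} was introduced by Dreier and Toru\'nczyk~\cite{DT}. It is witnessed by decompositions called construction sequences, which we define in Section~\ref{sec:mw}.

\begin{theorem}[{\cite[Theorem 4]{source}}]\label{thm:mw}
In a monadically dependent graph class, the $n$-vertex graphs have radius-1 merge-width $n^{o(1)}$.
\end{theorem}

This is now known for every radius~\cite{DMPT}, by an argument that also starts from Theorem~\ref{thm:nc}. The radius-1 case follows from Theorem~\ref{thm:nc} and the next statement, applied with $d=1+\eps$.

\begin{theorem}[{cf.\ \cite[Theorem 5]{source}}]\label{thm:alg}
A single algorithm, running in time $\Oh(n^5)$, finds for any graph $G$ on $n\ge2$ vertices a construction sequence with the following property. If $c>0$ and $d\ge1$ are reals such that
\begin{equation}\label{eq:poly}
\bigl|\{N(v)\cap A : v\in V(G)\}\bigr|\le c\,|A|^d\qquad\text{for all nonempty }A\subseteq V(G),
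\end{equation}
then the sequence has radius-1 width $\Oh_{c,d}(n^{1-1/d})$ when $d>1$, and $\Oh_c(\log n)$ when $d=1$.
\end{theorem}

The bound stated in~\cite{source} is $\Oh_{c,d}(n^{1-1/d}\log n)$, so we save a logarithm when $d>1$.

\section{Neighborhood Complexity}\label{sec:nc}

After fixing terminology, we prove Theorem~\ref{thm:nc} in full. All graphs and set systems are finite.

\paragraph{Transductions and monadic dependence.}
A \emph{transduction} is given by a first-order formula $\varphi(x,y)$ that uses the adjacency relation $E$ and finitely many unary predicates. To apply it to a graph, we interpret the predicates in any way, join distinct vertices $x,y$ when $\varphi(x,y)\lor\varphi(y,x)$ holds, and pass to any induced subgraph. A class $\CC$ \emph{transduces} a class $\DD$ if one transduction produces every member of $\DD$ from some member of $\CC$. A class is \emph{monadically dependent} unless it transduces the class of all graphs. Transductions compose, so every class transduced by a monadically dependent class is monadically dependent.

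A subgraph-closed monadically dependent class is nowhere dense~\cite{AA}, and hence has few edges~\cite{Dv07,Jiang,NOdM}. We use this in the following form, proved directly in Appendix~\ref{app}.

\begin{lemma}\label{lem:sparse}
Let $\DD$ be a monadically dependent class that is closed under subgraphs. For every $\delta>0$ there is $c_\delta$ such that every $m$-vertex graph in $\DD$ has at most $c_\delta m^{1+\delta}$ edges.
\end{lemma}

\paragraph{Set systems and VC-dimension.}
Let $\FF$ be a family of subsets of a set $A$, and let $Y\subseteq A$. The \emph{trace} of $F\in\FF$ on $Y$ is $F\cap Y$, and $\FF|_Y$ is the family of all such traces. The set $Y$ is \emph{shattered} if $\FF|_Y=2^Y$. The \emph{VC-dimension} of $\FF$ is the largest size of a shattered set. The Sauer--Shelah lemma~\cite{Sauer,Shelah} says that if the VC-dimension is at most $d$, then
\begin{equation}\label{eq:sauer}
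\bigl|\FF|_Y\bigr|\le\sum_{i=0}^d\binom{|Y|}{i}\le(1+|Y|)^d .
\end{equation}
For a graph $G$, let $\NN_G=\{N(v):v\in V(G)\}$.

\paragraph{Square graphs.}
Let $x,y\in Y$ be distinct. Four members of $\FF$ form an \emph{$xy$-square on $Y$} if their traces on $Y$ are
\[
Z,\qquad Z\cup\{x\},\qquad Z\cup\{y\},\qquad Z\cup\{x,y\}
\]
for some $Z\subseteq Y\setminus\{x,y\}$. The \emph{square graph} $\Sq(\FF,Y)$ has vertex set $Y$, and $xy$ is an edge if there is an $xy$-square on $Y$. This graph depends only on $\FF|_Y$.

The square graph of $\NN_G$ is plainly definable in $G$ once $Y$ is marked. The point is that one more color suffices to select an arbitrary set of its edges.

\begin{lemma}\label{lem:parity}
There is a transduction that produces from any graph $G$ all subgraphs of all the graphs $\Sq(\NN_G,Y)$, for $Y\subseteq V(G)$.
\end{lemma}

\begin{proof}
Let $H$ be a subgraph of $\Sq(\NN_G,Y)$. Mark $Y$, and color a vertex $v\in V(G)$ \emph{red} if an odd number of edges of $H$ have both ends in $N(v)$.

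Consider four vertices whose neighborhoods form an $xy$-square on $Y$. The pair $\{x,y\}$ is contained in exactly one of the four neighborhoods. Any other pair $e\subseteq Y$ misses $x$ or $y$, say $x$. The four traces split into two couples that differ only in $x$, so $e$ is contained in an even number of them. Summing over the edges of $H$, we get
\[
\text{an odd number of the four vertices are red}\iff xy\in E(H).
\]
Every edge of $H$ has a square. Hence distinct $x,y\in V(H)$ are adjacent in $H$ if and only if
\begin{quote}
there are four vertices that have the same neighbors in $Y\setminus\{x,y\}$, realize all four adjacency patterns to $x$ and $y$, and include an odd number of red vertices.
\end{quote}
This is a fixed first-order formula $\varphi(x,y)$ with two unary predicates. Applying it and restricting to $V(H)$ yields $H$.
\end{proof}

\paragraph{Counting traces.}
Write $h_n=\sum_{i=1}^n 1/i$.

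\begin{lemma}\label{lem:count}
Let $\FF$ be a set system of VC-dimension at most $d$ on an $n$-element set $A$, and let $D\ge0$. If $\Sq(\FF,Y)$ has at most $D|Y|$ edges for every $Y\subseteq A$, then
\[
|\FF|\le 1+n\,(1+2Dh_n)^d.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Order $A$ uniformly at random as $a_1,\dots,a_n$. Put $Y_i=\{a_1,\dots,a_i\}$ and
\[
S=\{a_i : i\ge2 \text{ and } a_1a_i\text{ is an edge of }\Sq(\FF,Y_i)\}.
\]
Given the set $Y_i$, where $i\geq 2$, the pair $\{a_1,a_i\}$ is uniformly distributed among its pairs. Hence $a_i\in S$ with probability at most $Di/\binom i2=2D/(i-1)$. So we can fix an ordering with $|S|\le 2Dh_n$.

Let $\FF'=\{F\in\FF : a_1\notin F\text{ and }F\cup\{a_1\}\in\FF\}$. Deleting $a_1$ identifies each $F\in\FF'$ with $F\cup\{a_1\}$ and identifies no other sets. Therefore
\[
|\FF|=\bigl|\FF|_{A\setminus\{a_1\}}\bigr|+|\FF'|.
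\]
By induction, the first term is at most $1+(n-1)(1+2Dh_n)^d$.

To bound the second term, take distinct $F,F'\in\FF'$, and let $a_i$ be the first element on which they differ. Then $i\ge2$, and the sets $F$, $F'$, $F\cup\{a_1\}$, $F'\cup\{a_1\}$ form an $a_1a_i$-square on $Y_i$. So $a_i\in S$. Thus the members of $\FF'$ have distinct traces on $S$, and \eqref{eq:sauer} gives $|\FF'|\le(1+2Dh_n)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Let $\DD$ consist of all subgraphs of the graphs $\Sq(\NN_G,Y)$ with $G\in\CC$ and $Y\subseteq V(G)$. By Lemma~\ref{lem:parity}, $\DD$ is monadically dependent. Let $c_\delta$ be the constants that Lemma~\ref{lem:sparse} provides for $\DD$.

If $\NN_G$ shatters $Y$, then $\Sq(\NN_G,Y)$ is complete, so $\binom{|Y|}2\le c_{1/2}|Y|^{3/2}$. Hence the VC-dimension of $\NN_G$ is at most some integer $d\ge1$ that depends only on $\CC$.

Put $\delta=\eps/(2d)$ and $n=|A|$. Lemma~\ref{lem:count} applies to $\NN_G|_A$ with $D=c_\delta n^\delta$, and gives
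\[
\bigl|\NN_G|_A\bigr|\le 1+n\bigl(1+2c_\delta n^{\delta}(1+\ln n)\bigr)^d=\Oh_{\CC,\eps}(n^{1+\eps}).\qedhere
\]
\end{proof}

\section{Radius-1 Merge-Width}\label{sec:mw}

We now prove Theorem~\ref{thm:alg}. As in~\cite{source}, every part has a leader, and we merge parts whose leaders are near twins, found by Welzl's reweighting method~\cite{Welzl,CW}. The difference is that we merge along a large matching and then reset the weights. Such rounds are familiar from spanning trees of low crossing number, and~\cite{DMPT} also works in logarithmically many rounds. They make it unnecessary to combine two weight functions, to carry weights across merges, or to choose leaders by part size.

\paragraph{Merge-width.}
A \emph{construction sequence} of $G$ starts from the partition of $V(G)$ into singletons, with all vertex pairs \emph{unresolved}. A step either \emph{merges} two parts or \emph{resolves} two parts, which may coincide. Resolving declares all the unresolved pairs between the two parts to be edges, or declares all of them to be non-edges. At the end there must be a single part, and every pair must be resolved in agreement with $G$.

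The \emph{radius-1 width} of the sequence is the maximum, over all times and all vertices $y$, of the number of parts that contain $y$ or a vertex forming a resolved pair with $y$. The \emph{radius-1 merge-width} of $G$ is the least such width.

\paragraph{Matching near twins.}
Like~\cite{source}, we rely on Haussler's packing lemma.

\begin{lemma}[{\cite{Haussler}; see also \cite[Lemma 5.14]{Mat}}]\label{lem:pack}
For all $c>0$ and $d\ge1$ there is $t\ge1$ with the following property. Let $\FF$ be a set system on a set $X$ with $\bigl|\FF|_A\bigr|\le c|A|^d$ for all nonempty $A\subseteq X$, and let $1\le s\le|X|$ be an integer. If any two members of $\FF$ differ in at least $s$ elements, then $|\FF|\le t(|X|/s)^d$.
\end{lemma}

\begin{lemma}\label{lem:match}
Let $G$ satisfy \eqref{eq:poly}, and let $L\subseteq V(G)$ have size $\ell\ge2$. In time $\Oh(\ell^5)$, and without knowing $c$ or $d$, one can find at least $\ell/8$ disjoint pairs $\{u_i,v_i\}\subseteq L$ with the following property. Each set $\Delta_i=(N(u_i)\triangle N(v_i))\cap L$ has size $\Oh_{c,d}(\ell^{1-1/d})$, and each vertex lies in $\Delta_i$ for $\Oh_{c,d}(\ell^{1-1/d})$ indices~$i$.
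\end{lemma}

\begin{proof}
Give each vertex of $L$ weight $1$, and let $q=\lceil\ell/4\rceil$. For $i=1,\dots,q$, match two unmatched vertices $u_i,v_i\in L$ for which the weight of $\Delta_i$ is least, and then double all weights in $\Delta_i$. Output the $\lceil q/2\rceil$ pairs with the smallest $|\Delta_i|$. Each step evaluates $\Oh(\ell^2)$ sums of at most $\ell$ numbers with $\Oh(\ell)$ bits, so the running time is $\Oh(\ell^5)$.

Let $\kappa=(2t)^{1/d}\ell^{1-1/d}\ge1$, with $t$ from Lemma~\ref{lem:pack}. Consider a step that starts with total weight $W$ and selects a set $\Delta_i$ of weight $s$. We claim that $s\le\kappa W/\ell$. Assume $s>0$, and replace each element of the ground set $L$ by as many copies as its weight. This preserves the bound \eqref{eq:poly} on traces. There are more than $\ell/2$ unmatched vertices, and their neighborhoods pairwise differ in at least $s$ copies. So $\ell/2\le t(W/s)^d$, which is the claim.

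It follows that $W\le\ell(1+\kappa/\ell)^q\le\ell e^\kappa$ throughout, and so $s\le\kappa e^\kappa\le2^{3\kappa}$ in every step. A weight is therefore doubled only while it is at most $2^{3\kappa}$. Hence each vertex lies in $\Delta_i$ for at most $3\kappa+1\le4\kappa$ indices $i$. Consequently $\sum_i|\Delta_i|\le4\kappa\ell\le16\kappa q$, and every output pair has $|\Delta_i|\le32\kappa$.
\end{proof}

\paragraph{Finding construction sequences.}
It remains to apply Lemma~\ref{lem:match} repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Each part has a \emph{leader} among its vertices, and $P(x)$ is the part led by $x$. We maintain two invariants, both true initially. First, resolved pairs agree with $G$. Second, every unresolved pair joins two different parts and has the same adjacency in $G$ as their leaders.

To \emph{absorb} a leader $v$ into another leader $u$, we do the following. For every leader $x\ne v$ in $(N(u)\triangle N(v))\cup\{u\}$, resolve $P(v)$ and $P(x)$ according to the adjacency of $v$ and $x$. Then merge $P(v)$ with $P(u)$, keeping $u$ as the leader. The resolutions agree with $G$ by the second invariant. Any pair that meets the old part $P(v)$ and stays unresolved leads to a part whose leader $x\notin\{u,v\}$ has the same adjacency to $u$ and $v$. So both invariants persist.

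The algorithm works in rounds until one part remains. A round applies Lemma~\ref{lem:match} to the current set $L$ of $\ell$ leaders, and absorbs each $v_i$ into $u_i$ in turn. After $j$ rounds there are at most $(7/8)^jn$ leaders. Thus there are $\Oh(\log n)$ rounds, and the total time is $\Oh(n^5)$. By the invariants, the result is a construction sequence of $G$.

Fix a vertex $y$ and a round. Since the pairs are disjoint, the part of $y$ is absorbed at most once in this round, so it has at most two leaders. It is resolved at most $|\Delta_i|+1$ times in the role of $P(v_i)$, for a single $i$. In the role of $P(x)$, it is resolved at most once for each $i$ such that $\Delta_i\cup\{u_i\}$ contains one of those two leaders. In total it takes part in $\Oh_{c,d}(\ell^{1-1/d})$ resolutions during the round.

Each such resolution joins $y$ to vertices of a single part, and parts never split. So the radius-1 width is at most
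\[
1+\sum_{j}\Oh_{c,d}\Bigl(\bigl((7/8)^jn\bigr)^{1-1/d}\Bigr),
\]
where $j=0,1,\dots$ runs over the rounds. This is $\Oh_{c,d}(n^{1-1/d})$ for $d>1$, and $\Oh_c(\log n)$ for $d=1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKP} E. Ackerman, B. Keszegh, and D. P\'alv\"olgyi. On tangencies among planar curves with an application to coloring L-shapes. arXiv:2103.02960, 2021.

\bibitem{AA} H. Adler and I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. \emph{European J. Combin.} 36:322--330, 2014.

\bibitem{BS} J. T. Baldwin and S. Shelah. Second-order quantifiers and the complexity of theories. \emph{Notre Dame J. Formal Logic} 26:229--303, 1985.

\bibitem{BR} B. Bollob\'as and A. J. Radcliffe. Defect Sauer results. \emph{J. Combin. Theory Ser. A} 72:189--208, 1995.

\bibitem{CW} B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.} 4:467--489, 1989.

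\bibitem{stable} J. Dreier, I. Eleftheriadis, N. M\"ahlmann, R. McCarty, M. Pilipczuk, and S. Toru\'nczyk. First-order model checking on monadically stable graph classes. \emph{FOCS 2024}.

\bibitem{source} J. Dreier, N. M\"ahlmann, R. McCarty, M. Pilipczuk, and S. Toru\'nczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941, 2026. To appear in \emph{SODA 2027}.

\bibitem{DMPT} J. Dreier, N. M\"ahlmann, M. Pilipczuk, and S. Toru\'nczyk. Monadically dependent graph classes have almost bounded merge-width. arXiv:2611.06804, 2026.

\bibitem{flip} J. Dreier, N. M\"ahlmann, and S. Toru\'nczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. \emph{STOC 2024}.

\bibitem{MC} J. Dreier, N. M\"ahlmann, and S. Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

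\bibitem{DT} J. Dreier and S. Toru\'nczyk. Merge-width and first-order model checking. \emph{STOC 2025}.

\bibitem{UDTFS} J. Duron, N. M\"ahlmann, and S. Toru\'nczyk. Almost linear neighborhood complexity in monadically dependent classes, via UDTFS. arXiv:2612.26832, 2026.

\bibitem{Dv07} Z. Dvo\v{r}\'ak. \emph{Asymptotical Structure of Combinatorial Objects}. PhD thesis, Charles University, 2007.

\bibitem{Dv18} Z. Dvo\v{r}\'ak. Induced subdivisions and bounded expansion. \emph{European J. Combin.} 69:143--148, 2018.

\bibitem{Eick} K. Eickmeyer, A. C. Giannopoulou, S. Kreutzer, O. Kwon, M. Pilipczuk, R. Rabinovich, and S. Siebertz. Neighborhood complexity and kernelization for nowhere dense classes of graphs. \emph{ICALP 2017}.

\bibitem{EK} S. Eshel and I. Kaplan. On uniform definability of types over finite sets for NIP formulas. \emph{J. Math. Log.} 21:2150015, 2021.

\bibitem{GKS} M. Grohe, S. Kreutzer, and S. Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM} 64(3), 2017.

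\bibitem{Haussler} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69:217--232, 1995.

\bibitem{HLW} D. Haussler, N. Littlestone, and M. K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.} 115:248--292, 1994.

\bibitem{Jiang} T. Jiang. Compact topological minors in graphs. \emph{J. Graph Theory} 67:139--152, 2011.

\bibitem{Mat} J. Matou\v{s}ek. \emph{Geometric Discrepancy}. Springer, 1999.

\bibitem{NOdM} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. On nowhere dense graphs. \emph{European J. Combin.} 32:600--617, 2011.

\bibitem{Sauer} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13:145--147, 1972.

\bibitem{Shelah} S. Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41:247--261, 1972.

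\bibitem{Welzl} E. Welzl. Partition trees for triangle counting and other range searching problems. \emph{SoCG 1988}.

\end{thebibliography}

\appendix

\section{Subgraph-Closed Classes}\label{app}

Lemma~\ref{lem:sparse} is known~\cite{AA,Dv07,Jiang,NOdM}. For completeness, we prove it using the standard technique of ball growing.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Suppose that no constant works for some $\delta>0$, and let $k=\lceil4/\delta\rceil$. Let $\varphi(x,y)$ say that $x$ and $y$ are joined by a path of length at most $4k+2$ with exactly one marked vertex. We show that this transduction produces from $\DD$ every graph $J$, which is a contradiction. Let $V(J)=\{1,\dots,t\}$.

Take $c\geq 1$ large in terms of $t$ and $\delta$. Choose $H\in\DD$ with $m$ vertices and more than $cm^{1+\delta}$ edges, with $m$ least possible. Then $m>c$, so $m$ is large too. By minimality, every proper subset $U$ of $V(H)$ spans at most $c|U|^{1+\delta}$ edges. In particular, all degrees exceed $cm^{1+\delta}-c(m-1)^{1+\delta}\ge cm^\delta$.

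Partition $V(H)$ at random into $V_0,\dots,V_t$. By the Chernoff bound and a union bound, we may assume that every vertex has at least $cm^\delta/(2t+2)$ neighbors in every class. Rename the classes so that $|V_0|\ge m/(t+1)$.

\smallskip
\emph{Balls are large.} Fix $i\ge1$, and let $B_j$ be the ball of radius $j$ in $H[V_i]$ around some vertex. As $|B_k|\le m$, there is $j<k$ with $|B_{j+1}|\le m^{1/k}|B_j|\le m^{\delta/4}|B_j|$. Counting the edges inside $B_{j+1}$ gives
\[
c|B_{j+1}|^{1+\delta}\ \ge\ \frac{cm^\delta}{4t+4}\,|B_j|\ \ge\ \frac{cm^{3\delta/4}}{4t+4}\,|B_{j+1}|.
\]
Hence $|B_k|\ge|B_{j+1}|\ge m^{3/4}(4t+4)^{-1/\delta}\ge m^{2/3}$.

Let $Z_i$ be the set of centers of a maximal family of disjoint radius-$k$ balls in $H[V_i]$. Then $|Z_i|\le m^{1/3}$, and every vertex of $H[V_i]$ is within distance $2k$ of $Z_i$. So for each $v\in V_0$ we can fix a path of length at most $2k+1$ from $v$ to some $z_i(v)\in Z_i$, with all vertices except $v$ in $V_i$.

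\smallskip
\emph{Producing $J$.} Call $v\in V_0$ \emph{rare} if, for some $1\le i<j\le t$, fewer than $t^2$ vertices $v'\in V_0$ satisfy $z_i(v')=z_i(v)$ and $z_j(v')=z_j(v)$. There are at most $t^4m^{2/3}<|V_0|$ rare vertices. Pick $v\in V_0$ that is not rare, and write $z_i=z_i(v)$. We can then greedily choose distinct vertices $v_{ij}\in V_0$, one for each edge $ij$ of $J$, with $z_i(v_{ij})=z_i$ and $z_j(v_{ij})=z_j$.

Let $H'$ consist of $z_1,\dots,z_t$ and of the two fixed paths from each $v_{ij}$ to $z_i$ and $z_j$. As a subgraph of $H$, it belongs to $\DD$. Mark the vertices $v_{ij}$. In $H'$, the vertex $v_{ij}$ has exactly two neighbors, one in $V_i$ and one in $V_j$, and every edge between unmarked vertices stays within one class. Thus, for $i\ne j$, the formula $\varphi(z_i,z_j)$ holds in $H'$ exactly when $ij\in E(J)$. Restricting to $z_1,\dots,z_t$ yields $J$.
\end{proof}

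\end{document}
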